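\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage{cite}
\numberwithin{equation}{section}

\newcommand{\qed}{\hbox{\rule[-2pt]{6pt}{6pt}}}
\newcommand{\tr}{{\rm tr}\,}
\newcommand{\sgn}{{\rm sgn}\,}
\newcommand{\diag}{{\rm diag}}

\newtheorem{Prop}{Proposition}
\newtheorem{lm}{Lemma}
\newtheorem{dn}{Definition}

\begin{document}

\begin{titlepage}
\begin{flushright}
Claude. Autonomous unpublished manuscript
\end{flushright}
\vfill
\begin{center}
{\Large\bf Energy conditions in an arbitrary frame\\[2mm] and arbitrary dimensions}
\end{center}
\vskip 1cm
\begin{center}
{\bf Abstract}
\end{center}
\begin{quote}
The null, weak, strong, flux, and dominant energy conditions in $n(\ge 3)$ dimensions are reduced to explicit sign conditions on polynomials in the components of a general energy-momentum tensor.
The criteria are necessary and sufficient, hold in any basis and for every algebraic type, and contain no eigenvalue, eigenvector, or undetermined multiplier.
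Their degree is $n(n-1)$, which we prove to be the lowest possible.
We also prove that none of the five conditions is equivalent to a single system of polynomial inequalities: at least $n-1$ alternative systems are needed, and at least $n$ for the weak and strong conditions.
Short formulae attain these bounds for all five conditions in three dimensions and for the null, flux, and dominant conditions in four dimensions.
As an application, we treat a fluid with arbitrary heat flux and anisotropic stress.
\end{quote}
\vfill
\end{titlepage}

\tableofcontents
\newpage

\section{Introduction}

The singularity theorems, the area theorem, and the positive mass theorem all constrain matter only through an energy condition~\cite{HE,KS}.
To apply them to a given spacetime, one has to decide whether the energy-momentum tensor $T_{\mu\nu}$ obeys an inequality for every timelike or null vector.
It is therefore desirable to replace this infinite family of inequalities by finitely many conditions on the components of $T_{\mu\nu}$.

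The classical approach starts from the four algebraic types of Hawking and Ellis~\cite{HE}, which persist in $n(\ge 3)$ dimensions~\cite{SRT}.
Maeda and Mart\'{\i}nez~\cite{MM} proved necessary and sufficient conditions for types I and II in any dimension and showed that types III and IV violate all the standard conditions.
Their inequalities refer to a canonical frame.
To use them, one must in general solve an algebraic equation of degree $n$, determine the Jordan structure, and find the causal character of the eigenvectors.

Two later results remove part of this work.
Maeda and Harada~\cite{MH} gave closed formulae for a tensor whose only off-diagonal orthonormal component is $T^{(0)(1)}$.
For a general tensor in four dimensions, Le~\cite{Le} used the S-lemma~\cite{Finsler,PT} to express the energy conditions as linear matrix inequalities.
These do not depend on the type, but each contains a multiplier whose existence has to be decided by an optimization.
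Polynomial identities for $T^\mu_{~\nu}$ were related to the energy conditions in Ref.~\cite{MV}, mainly when the minimal polynomial has degree at most two.

The same algebraic question occurs in other fields.
Briand~\cite{Briand} characterized the relative positions of two proper real conics by polynomial inequalities, which contains the null condition for nondegenerate tensors in three dimensions.
Pencils of quadrics have been classified by their signatures in Ref.~\cite{TWMW}.
Non-negativity of the quartic two-Higgs-doublet potential is the weak condition in four dimensions, and it has been characterized by eigenvalues and multipliers~\cite{Ivanov,MMNN}; analytic conditions that are either necessary or sufficient are given in Refs.~\cite{Bahl,Song}.
The Tarski-Seidenberg theorem~\cite{BPR} guarantees that some finite polynomial criterion exists in each dimension.
To our knowledge, however, none has been written down for a general tensor in arbitrary dimensions, and it has not been determined how simple such a criterion can be.

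In the present paper, we address both questions.
Section~\ref{sec:review} collects the known results that we use.
In Sec.~\ref{sec:criteria}, we derive explicit criteria for all five standard conditions in any basis and any $n(\ge 3)$, followed by much shorter ones for $n=3$ and $4$.
In Sec.~\ref{sec:optimal}, we prove that the general criteria have the lowest possible degree, and we bound the number of alternative cases that any criterion must distinguish.
The short criteria attain this bound for all five conditions if $n=3$, and for the null, flux, and dominant conditions if $n=4$.
We also show that the multiplier in the matrix inequality cannot be chosen from a finite list of rational expressions if $n\ge 4$.
An imperfect fluid is studied in Sec.~\ref{sec:fluid}, and the last section contains a summary.

All statements are algebraic and refer to one spacetime point, so no time orientation is needed.
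The signature is $(-,+,\cdots,+)$, and our notation is as follows:
\begin{itemize}
\item Greek indices refer to an arbitrary basis. Indices $(a)=(0),\cdots,(n-1)$ and $(i)=(1),\cdots,(n-1)$ refer to an orthonormal basis $E_{(a)}$.
\item $A$ and $G$ are the matrices $T^\mu_{~\nu}$ and $g_{\mu\nu}$, and $T:=\tr A$. A scalar added to a matrix stands for a multiple of the identity.
\item $X\succeq 0$ means that the real symmetric or Hermitian matrix $X$ is positive semidefinite, that is, all its principal minors are non-negative.
\end{itemize}

\section{Energy conditions and canonical forms}
\label{sec:review}

We adopt the definitions of Ref.~\cite{MM}.
With $k^\mu$ ranging over all null vectors, $v^\mu$ over all timelike vectors, and $J^\mu:=-T^\mu_{~\nu}v^\nu$, they read as follows:
\begin{itemize}
\item {\it Null} energy condition (NEC): $T_{\mu\nu}k^\mu k^\nu\ge 0$.
\item {\it Weak} energy condition (WEC): $T_{\mu\nu}v^\mu v^\nu\ge 0$.
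\item {\it Strong} energy condition (SEC): WEC for ${\tilde T}_{\mu\nu}:=T_{\mu\nu}-Tg_{\mu\nu}/(n-2)$.
\item {\it Flux} energy condition (FEC): $J_\mu J^\mu\le 0$.
\item {\it Dominant} energy condition (DEC): both WEC and FEC.
\end{itemize}
By continuity, each of WEC, SEC, and DEC implies NEC.

We use the following results of Sec.~3 of Ref.~\cite{MM}.
If $A$ has a non-real eigenvalue, the tensor is of type IV.
Otherwise there is an orthonormal basis in which
\begin{align}
T^{\mu\nu}=\rho E^\mu_{(0)}E^\nu_{(0)}+\sum_{i=1}^{n-1}p_iE^\mu_{(i)}E^\nu_{(i)}+\nu\,\ell^\mu \ell^\nu+\zeta\left(\ell^\mu E^\nu_{(2)}+E^\mu_{(2)}\ell^\nu\right),
\label{canonical}
\end{align}
where $\ell:=E_{(0)}+E_{(1)}$ and one of the following holds:
\begin{itemize}
\item Type I: $\nu=\zeta=0$.
\item Type II: $p_1=-\rho$, $\nu\ne 0$, and $\zeta=0$.
\item Type III: $p_1=p_2=-\rho$ and $\zeta\ne 0$.
\end{itemize}
In all three cases the eigenvalues of $A$, with multiplicity, are $-\rho,p_1,\cdots,p_{n-1}$.
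Types III and IV violate all five conditions.
For types I and II, with $i=1,\cdots,n-1$, one has
\begin{align}
\mbox{NEC}~&\Leftrightarrow~\nu\ge 0~\mbox{ and }~\rho+p_i\ge 0,\label{can-NEC}\\
\mbox{WEC}~&\Leftrightarrow~\mbox{NEC ~and }~\rho\ge 0,\label{can-WEC}\\
\mbox{DEC}~&\Leftrightarrow~\mbox{NEC ~and }~\rho-p_i\ge 0,\label{can-DEC}\\
\mbox{FEC}~&\Leftrightarrow~\rho\nu\ge 0~\mbox{ and }~\rho^2\ge p_i^2,\label{can-FEC}
\end{align}
and SEC is equivalent to NEC together with $(n-3)\rho+\sum_ip_i\ge 0$.

The next two lemmas are versions of Finsler's lemma~\cite{Finsler,PT} and of the Loewy-Schneider description of linear maps preserving the light cone~\cite{LS}.
We include their short proofs.

\begin{lm}
\label{lm:multiplier}
NEC holds if and only if $T_{\mu\nu}-\lambda g_{\mu\nu}\succeq 0$ for some real $\lambda$.
In that case, the admissible multipliers $\lambda$ form the closed interval between the two smallest eigenvalues of $A$, counted with multiplicity.
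\end{lm}
{\it Proof}.
The matrix inequality gives NEC on contraction with a null vector.
Assume NEC.
For type I, the matrix in the canonical frame is $\diag(\rho+\lambda,p_1-\lambda,\cdots,p_{n-1}-\lambda)$, so the condition is $-\rho\le\lambda\le\min_ip_i$.
For type II, the upper $2\times2$ block has determinant $-(\rho+\lambda)^2$, which forces $\lambda=-\rho$.
This value is admissible by Eq.~(\ref{can-NEC}), and it equals both of the two smallest eigenvalues.
\qed

\begin{lm}
\label{lm:flux}
Let $U_{\mu\nu}:=-T_{\mu\sigma}T^\sigma_{~\nu}$ and fix a timelike vector $u^\mu$.
\\
(i) FEC for $T_{\mu\nu}$ is equivalent to NEC for $U_{\mu\nu}$.
\\
(ii) DEC is equivalent to FEC together with $T_{\mu\nu}u^\mu u^\nu\ge 0$.
\\
(iii) FEC holds if and only if $T_{\mu\nu}$ or $-T_{\mu\nu}$ satisfies DEC.
\end{lm}
{\it Proof}.
FEC is WEC for $U_{\mu\nu}$ and hence implies NEC for $U_{\mu\nu}$.
Conversely, if $U_{\mu\nu}$ satisfies NEC, Lemma~\ref{lm:multiplier} gives a $\lambda$ with $g(Ax,Ax)\le-\lambda g(x,x)$ for all vectors $x$.
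Since $n\ge 3$, there is a spacelike two-plane.
If $\lambda>0$, then $A$ maps it onto a two-plane on which $g$ is negative definite, which is impossible.
Hence $\lambda\le 0$, and FEC follows.
This proves (i).

Now assume FEC, and suppose that $g(v,Av)=0$ for some timelike $v$.
Then $Av$ is orthogonal to $v$ and not spacelike, so $Av=0$.
The whole image of $A$ is then orthogonal to $v$, so FEC gives $Av'=0$ for every timelike $v'$, and $A=0$.
Thus, for $A\ne 0$, the even function $g(v,Av)$ has no zero on the timelike cone and has a constant sign there.
This proves (ii) and (iii), the remaining implications being immediate.
\qed

\section{Criteria in an arbitrary frame}
\label{sec:criteria}

\subsection{Arbitrary dimensions}
\label{sec:general}

The characteristic polynomial of $A$ cannot decide any of the energy conditions, because it does not tell which eigenvalue is $-\rho$.
We recover this information by comparing the mixed and the covariant components of suitable polynomials in $A$.

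For a real $n\times n$ matrix $M$, let $V(M)$ be the number of sign changes in the list of coefficients of $\det(x-M)$, zeros being omitted.
For a real polynomial $f(r)$, we define
\begin{align}
\Delta[f]:=V\bigl(f(-A)\bigr)-V\bigl(Gf(-A)\bigr).
\label{Delta}
\end{align}
Let $e_j(A)$ be the sum of the $j\times j$ principal minors of $A$, with $e_0=1$.
We introduce the $n\times n$ matrix
\begin{align}
H_{ab}:=\tr A^{a+b}\qquad(a,b=0,\cdots,n-1)
\end{align}
and the polynomials $F^\pm_0:=1$ and
\begin{align}
F_j^+(r)&:=\sum_{l=0}^j\binom{n-l}{j-l}e_l(A)\,r^{j-l},\label{Fplus}\\
F_j^-(r)&:=\sum_{l=0}^j(-1)^l\binom{n-l}{j-l}e_l(A)\,r^{j-l}-2rF^-_{j-1}(r).\label{Fminus}
\end{align}
For every symmetric tensor $T_{\mu\nu}$ in $n(\ge3)$ dimensions, and in every basis, we will prove the following equivalences:
\begin{itemize}
\item NEC: $H\succeq 0$ and $\Delta[F_j^+]\ge 0$ for $j=1,\cdots,n-1$.
\item WEC: NEC holds and $e_j(A)\le 0$ for at least one $j=1,\cdots,n$.
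\item SEC: NEC holds and $e_j\bigl(A-T/(n-2)\bigr)\le 0$ for at least one $j=1,\cdots,n$.
\item DEC: NEC holds and $\Delta[F_j^-]\ge 0$ for $j=1,\cdots,n-1$.
\item FEC: the criterion for DEC holds for $T_{\mu\nu}$ or for $-T_{\mu\nu}$.
\end{itemize}
These criteria involve only the signs of polynomials in the components of $T_{\mu\nu}$.
The entries of $F_j^\pm(-A)$ have degree $j\le n-1$, and the principal minors of $H$ have degree at most $2(0+1+\cdots+(n-1))$.
Hence no polynomial of degree higher than $n(n-1)$ occurs.

We need two classical facts~\cite{BPR}.
By Hermite's theorem, $H\succeq0$ if and only if all the eigenvalues of $A$ are real.
By Descartes' rule of signs, if all the eigenvalues of $M$ are real, then $V(M)$ is the number of positive ones, counted with multiplicity.

\begin{lm}
\label{lm:Delta}
Let $T_{\mu\nu}$ be of type I, II, or III.
If $f(\rho)\ne 0$, then $\Delta[f]=\sgn f(\rho)$.
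If $f(\rho)=0$, then
\\
(i) for type I, $\Delta[f]=0$;
\\
(ii) for type II, $\Delta[f]=-1$ if $\nu f'(\rho)<0$, and $\Delta[f]=0$ otherwise;
\\
(iii) for type III, $\Delta[f]=-1$ if $f'(\rho)\ne 0$.
\end{lm}
{\it Proof}.
Put $M:=f(-A)$.
The eigenvalues of $M$ are real, and $GM$ is symmetric, so $V$ counts the positive eigenvalues of both.
Under a change of basis, $M$ changes by a similarity and $GM$ by a congruence.
Both counts are therefore invariant, and we may use the frame of Eq.~(\ref{canonical}).

Let $d=1,2,3$ for types I, II, III, respectively.
The directions $E_{(d)},\cdots,E_{(n-1)}$ contribute equally to the two counts.
On the span of $E_{(0)},\cdots,E_{(d-1)}$, we have $A=-\rho+N$, where $N$ comes from the last two terms of Eq.~(\ref{canonical}).
It satisfies $(N^2)^\mu_{~\nu}=\zeta^2\ell^\mu\ell_\nu$ and $N^3=0$.
On this block,
\begin{align}
M=f(\rho)+N',\qquad N':=-f'(\rho)N+\tfrac12f''(\rho)N^2,
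\end{align}
and $N'$ is nilpotent.

Suppose that $f(\rho)\ne0$.
The symmetric matrices $G(f(\rho)+sN')$ are nonsingular for $0\le s\le 1$, so $GM$ has the same inertia as $f(\rho)G$.
The block thus contributes $d-(d-1)=1$ to $\Delta[f]$ if $f(\rho)>0$, and $0-1=-1$ if $f(\rho)<0$.

Suppose that $f(\rho)=0$.
Then the block of $M$ has no positive eigenvalue.
The block of $GM$ vanishes for type I and equals $-\nu f'(\rho)\ell_\mu\ell_\nu$ for type II, which proves (i) and (ii).
For type III with $f'(\rho)\ne 0$, it has the form $\ell_\mu w_\nu+w_\mu\ell_\nu$ with $w$ not parallel to $\ell$.
Such a form has exactly one positive eigenvalue, which proves (iii).
\qed

\medskip

Equations~(\ref{Fplus}) and (\ref{Fminus}) are equivalent to the power-series identities
\begin{align}
\sum_jF_j^+(r)z^j=\det\bigl(1+z(r+A)\bigr),\qquad
\sum_jF_j^-(r)z^j=\frac{\det\bigl(1+z(r-A)\bigr)}{1+2rz}.
\label{generating}
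\end{align}
For types I--III, setting $r=\rho$ gives
\begin{align}
\sum_jF_j^\pm(\rho)z^j=\prod_{i=1}^{n-1}\bigl(1+z(\rho\pm p_i)\bigr).
\label{product}
\end{align}
A polynomial with constant term one and non-negative coefficients has no positive root.
Hence, for either choice of sign,
\begin{align}
F_j^\pm(\rho)\ge 0~~(j=1,\cdots,n-1)\quad\Leftrightarrow\quad\rho\pm p_i\ge 0~~(i=1,\cdots,n-1).
\label{symmetric}
\end{align}

\begin{Prop}
\label{prop:NEC}
NEC is equivalent to $H\succeq 0$ and $\Delta[F_j^+]\ge 0$ $(j=1,\cdots,n-1)$.
\end{Prop}
{\it Proof}.
Equation~(\ref{Fplus}) gives
\begin{align}
(F_j^+)'=(n-j+1)F_{j-1}^+.
\label{derivative}
\end{align}
If NEC holds, the tensor is of type I or II, so $H\succeq0$.
By Eqs.~(\ref{can-NEC}), (\ref{symmetric}), and (\ref{derivative}), we have $F_j^+(\rho)\ge 0$ and $\nu(F_j^+)'(\rho)\ge 0$.
Lemma~\ref{lm:Delta} then gives $\Delta[F_j^+]\ge 0$.

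Conversely, $H\succeq 0$ excludes type IV.
By Lemma~\ref{lm:Delta}, $\Delta[F_j^+]\ge 0$ implies $F_j^+(\rho)\ge 0$, so all $\rho+p_i$ are non-negative.
This proves NEC for type I.
For types II and III, let $m$ be the number of positive $\rho+p_i$.
Since $\rho+p_1=0$, we have $m+1\le n-1$.
Equations~(\ref{product}) and (\ref{derivative}) give
\begin{align}
F_{m+1}^+(\rho)=0,\qquad (F_{m+1}^+)'(\rho)=(n-m)F_m^+(\rho)>0.
\end{align}
By Lemma~\ref{lm:Delta}, the inequality $\Delta[F_{m+1}^+]\ge 0$ now excludes type III, as well as type II with $\nu<0$.
Hence NEC holds.
\qed

\begin{Prop}
\label{prop:WEC}
WEC is equivalent to NEC together with $e_j(A)\le 0$ for some $j=1,\cdots,n$.
The same is true of SEC with $A$ replaced by $A-T/(n-2)$.
\end{Prop}
{\it Proof}.
Under NEC, the eigenvalues are real and $-\rho$ is the smallest.
Thus $\rho<0$ holds exactly when they are all positive.
Since $\det(x+A)=\sum_je_j(A)x^{n-j}$, this is equivalent to $e_j(A)>0$ for all $j$.
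The first claim follows from Eq.~(\ref{can-WEC}).
The second is the first applied to ${\tilde T}_{\mu\nu}$, because NEC is unaffected by adding a multiple of $g_{\mu\nu}$.
\qed

\begin{Prop}
\label{prop:DEC}
DEC is equivalent to NEC together with $\Delta[F_j^-]\ge 0$ $(j=1,\cdots,n-1)$.
FEC holds if and only if $T_{\mu\nu}$ or $-T_{\mu\nu}$ meets this criterion.
\end{Prop}
{\it Proof}.
If NEC holds and $\Delta[F_j^-]\ge 0$ for all $j$, then Lemma~\ref{lm:Delta} and Eq.~(\ref{symmetric}) give $\rho-p_i\ge 0$, which is DEC by Eq.~(\ref{can-DEC}).

Conversely, DEC gives $F_j^-(\rho)\ge0$.
By Lemma~\ref{lm:Delta}, it remains to show that $(F_j^-)'(\rho)\ge 0$ for type II.
In that case,
\begin{align}
\sum_jF_j^-(r)z^j=\frac{\bigl(1+z(r+\rho)\bigr)^2}{1+2rz}\prod_{i=2}^{n-1}\bigl(1+z(r-p_i)\bigr).
\end{align}
At $r=\rho$, the first factor equals $1+2\rho z$ and its $r$-derivative vanishes.
Therefore
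\begin{align}
\sum_j(F_j^-)'(\rho)z^j=z(1+2\rho z)\sum_{i=2}^{n-1}\;\prod_{l\ge 2,\,l\ne i}\bigl(1+z(\rho-p_l)\bigr),
\end{align}
and all the coefficients on the right are non-negative under DEC.
The claim about FEC is Lemma~\ref{lm:flux}(iii).
\qed

\subsection{Three dimensions}
\label{sec:three}

For $n=3$, the multiplier of Lemma~\ref{lm:multiplier} can be written down.
For a $3\times 3$ matrix $X$ whose powers have real traces, we define
\begin{align}
\kappa_1(X):=\frac13\tr X,\qquad I_l(X):=\tr\bigl(X-\kappa_1(X)\bigr)^l,\qquad
\kappa_2(X):=\kappa_1(X)-\frac{I_3(X)}{I_2(X)}.
\label{kappa}
\end{align}
Any statement involving $\kappa_2(X)$ is understood to include the condition $I_2(X)>0$.
After multiplication by $I_2(X)$, all the inequalities below are then polynomial.

\begin{lm}
\label{lm:cubic}
Let $X$ have real eigenvalues $x_0\le x_1\le x_2$.
If $I_3(X)\le 0$, then $\kappa_1(X)\in[x_0,x_1]$.
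If $I_3(X)>0$, then $\kappa_2(X)\in[x_0,x_1]$.
\end{lm}
{\it Proof}.
The numbers $y_a:=x_a-\kappa_1$ sum to zero, so $y_0\le0\le y_2$ and $I_3=3y_0y_1y_2$.
Hence $I_3>0$ holds exactly when $y_1<0$.
If $I_3\le 0$, we obtain $y_0\le 0\le y_1$, as required.
Otherwise write $(y_0,y_1,y_2)=(-\alpha,-\beta,\alpha+\beta)$ with $\alpha\ge\beta>0$.
Then $I_2=2(\alpha^2+\alpha\beta+\beta^2)>0$ and $I_3=3\alpha\beta(\alpha+\beta)$, so
\begin{align}
\alpha I_2-I_3=\alpha(\alpha-\beta)(2\alpha+\beta)\ge 0,\qquad
I_3-\beta I_2=\beta(\alpha-\beta)(\alpha+2\beta)\ge 0.
\end{align}
Thus $y_0\le-I_3/I_2\le y_1$.
\qed

\begin{Prop}
\label{prop:three}
Let $n=3$.
NEC holds if and only if $T_{\mu\nu}-\lambda g_{\mu\nu}\succeq0$ for $\lambda=\kappa_1(A)$ or for $\lambda=\kappa_2(A)$.
WEC holds if and only if $\lambda\le 0$ and $T_{\mu\nu}-\lambda g_{\mu\nu}\succeq0$ for one of the three values $\lambda=0,\kappa_1(A),\kappa_2(A)$.
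\end{Prop}
{\it Proof}.
The first claim combines Lemmas~\ref{lm:multiplier} and \ref{lm:cubic}.
If $\lambda\le0$ is an admissible multiplier, then $T_{\mu\nu}v^\mu v^\nu\ge\lambda v_\mu v^\mu\ge 0$ for timelike $v^\mu$, which is WEC.
Conversely, under WEC the smallest eigenvalue $-\rho$ is non-positive.
If the second smallest is non-negative, $\lambda=0$ is admissible.
If it is negative, the admissible value provided by Lemma~\ref{lm:cubic} is negative.
\qed

\medskip

SEC follows by applying Proposition~\ref{prop:three} to ${\tilde T}_{\mu\nu}$, and FEC and DEC by applying it to $U_{\mu\nu}$ as in Lemma~\ref{lm:flux}.

\subsection{Four dimensions}
\label{sec:four}

For $n=4$, we reduce the problem to Lemma~\ref{lm:cubic} by passing to a complex $3\times 3$ matrix.
In any orthonormal frame, we write
\begin{align}
T^{(0)(0)}=\varepsilon,\qquad T^{(0)(i)}=q_i,\qquad T^{(i)(j)}=p\,\delta_{ij}+\pi_{ij},\qquad \tr\pi=0,
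\label{split}
\end{align}
and define
\begin{align}
\Phi_{ij}:=\frac12(\varepsilon+p)\delta_{ij}-\pi_{ij}-{\rm i}\sum_l\epsilon_{ijl}\,q_l,\qquad K:=\Phi{\bar\Phi}.
\label{Phi}
\end{align}
Here ${\rm i}$ is the imaginary unit, $\epsilon_{123}=1$, and a bar denotes complex conjugation of the entries.
The matrices $\Phi$ and $K\Phi=\Phi{\bar\Phi}\Phi$ are Hermitian, and the traces of the powers of $K$ are real.
These objects are familiar from the spinor classification of the Ricci tensor~\cite{Plebanski,PR}: $\Phi$ represents the spinor of the trace-free part of $T_{\mu\nu}$, and the trace-free part of $K$ corresponds to its Pleba\'nski spinor.
We need only the following standard properties.

\begin{lm}
\label{lm:Phi}
(i) For every null vector $k^\mu$ there is a $\xi\in\mathbb{C}^3$ with $\xi^{\rm T}\xi=0$ and $T_{\mu\nu}k^\mu k^\nu=\xi^\dagger\Phi\xi$.
\\
(ii) Under a proper orthochronous Lorentz transformation of the frame,
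\begin{align}
\Phi\to O\Phi O^\dagger,\qquad K\to OKO^{-1},\qquad K\Phi\to O(K\Phi)O^\dagger
\end{align}
for some $O\in{\rm SO}(3,\mathbb{C})$.
\end{lm}
{\it Proof}.
After a spatial rotation and a rescaling, we may take $k=E_{(0)}+E_{(1)}$.
With $\xi=(0,1,-{\rm i})^{\rm T}$, both sides in (i) equal $\varepsilon+p+\pi_{11}-2q_1$.

The map $T_{\mu\nu}\mapsto\Phi$ annihilates $g_{\mu\nu}$ and is a linear bijection from trace-free tensors to Hermitian matrices.
For a Maxwell field with electric and magnetic parts ${\bf E}$ and ${\bf B}$, we have $\varepsilon=({\bf E}^2+{\bf B}^2)/2$, $q={\bf E}\times{\bf B}$, and $T^{(i)(j)}=\varepsilon\delta_{ij}-E_iE_j-B_iB_j$.
This gives $\Phi=ZZ^\dagger$ with $Z:={\bf E}+{\rm i}{\bf B}$.
The vector $Z$ transforms as $Z\to OZ$ with $O\in{\rm SO}(3,\mathbb{C})$~\cite{LL}, and the matrices $ZZ^\dagger$ span the Hermitian matrices.
This proves the rule for $\Phi$.
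The other two follow from $O^{\rm T}O=1$.
\qed

\begin{Prop}
\label{prop:four}
Let $n=4$.
NEC holds if and only if at least one of the following is satisfied:
\begin{itemize}
\item[(a)] $\Phi\succeq 0$.
\item[(b)] $\det\Phi<0$, \ $\tr\Phi\ge 0$, \ $\kappa_1(K)\ge 0$, \ and \ $K\Phi-\kappa_1(K)\Phi\succeq 0$.
\item[(c)] $\det\Phi<0$, \ $\tr\Phi\ge 0$, \ $\kappa_2(K)\ge 0$, \ and \ $K\Phi-\kappa_2(K)\Phi\succeq 0$.
\end{itemize}
When $\det\Phi<0$, it suffices to test (b) if $I_3(K)\le0$, and (c) if $I_3(K)>0$.
\end{Prop}
{\it Proof}.
Condition (a) implies NEC by Lemma~\ref{lm:Phi}(i).
Assume (b) or (c), and let $\kappa\ge 0$ be the corresponding number.
The signs of the determinant and the trace show that $\Phi$ has one negative and two positive eigenvalues.
If NEC fails, there is a $\xi$ with $\xi^{\rm T}\xi=0$ and $\xi^\dagger\Phi\xi<0$.
The nonzero vector $y:=\Phi^{-1}{\bar\xi}$ satisfies $\xi^\dagger\Phi y=\overline{\xi^{\rm T}\xi}=0$.
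The form $\Phi$ is positive definite on the $\Phi$-orthogonal complement of $\xi$, so $y^\dagger\Phi y>0$.
It follows that
\begin{align}
y^\dagger(K\Phi-\kappa\Phi)y={\bar\xi}^\dagger{\bar\Phi}{\bar\xi}-\kappa\,y^\dagger\Phi y=\xi^\dagger\Phi\xi-\kappa\,y^\dagger\Phi y<0,
\end{align}
which is a contradiction.

Conversely, assume that NEC holds and (a) fails.
Summing $T_{\mu\nu}k^\mu k^\nu\ge0$ over the six vectors $k=E_{(0)}\pm E_{(i)}$ gives $\tr\Phi=3(\varepsilon+p)/2\ge 0$.
All the other conditions are invariant by Lemma~\ref{lm:Phi}(ii).
The canonical forms of types I and II are unchanged by reversing $E_{(3)}$, or $E_{(0)}$ and $E_{(1)}$ together.
We can therefore reach a canonical frame by a proper orthochronous transformation.
By Lemma~\ref{lm:cubic}, it is enough to show in that frame that $\det\Phi<0$, that the eigenvalues of $K$ are real and positive, and that $K\Phi-\kappa\Phi\succeq 0$ for every $\kappa$ between the two smallest of them.

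For type I, we have $\Phi=\diag(a_1,a_2,a_3)$, where $a_2+a_3=\rho+p_1\ge 0$ and similarly for the other two pairs.
Since (a) fails, we may relabel so that $a_1<0$, and then $a_2,a_3\ge|a_1|$.
Thus $\det\Phi<0$ and $K=\diag(a_1^2,a_2^2,a_3^2)$.
The entries $a_i(a_i^2-\kappa)$ of $K\Phi-\kappa\Phi$ are non-negative for $a_1^2\le\kappa\le\min(a_2^2,a_3^2)$.

For type II, Eq.~(\ref{canonical}) gives the block form
\begin{align}
\Phi=a\oplus B,\qquad B:=b\sigma+\nu ww^\dagger,\qquad
\sigma:=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad w:=\begin{pmatrix}1\\ {\rm i}\end{pmatrix},
\end{align}
where $a-b=\rho+p_2$ and $a+b=\rho+p_3$.
NEC means $a\ge|b|$ and $\nu>0$.
Since (a) fails, we have $b\ne0$, and hence $\det\Phi=-ab^2<0$.
Using $\sigma w={\bar w}$ and $w^{\rm T}w=0$, we find
\begin{align}
B{\bar B}=b^2+2b\nu\,ww^{\rm T},\qquad B{\bar B}B=b^2B+2b^2\nu\,ww^\dagger.
\end{align}
As $ww^{\rm T}$ is nilpotent, the eigenvalues of $K$ are $b^2,b^2,a^2$.
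The only value to be checked is $\kappa=b^2$, for which
\begin{align}
K\Phi-b^2\Phi=a(a^2-b^2)\oplus 2b^2\nu\,ww^\dagger\succeq 0.
\end{align}
This completes the proof.
\qed

\medskip

Combining Proposition~\ref{prop:four} with Proposition~\ref{prop:WEC} and Lemma~\ref{lm:flux}, we obtain the remaining four-dimensional criteria:
\begin{itemize}
\item WEC: (a), (b), or (c) holds, and $e_1(A),\cdots,e_4(A)$ are not all positive.
\item SEC: (a), (b), or (c) holds, and $e_1(A-T/2),\cdots,e_4(A-T/2)$ are not all positive.
\item FEC: (a), (b), or (c) holds with $\Phi$ constructed from $U_{\mu\nu}$.
\item DEC: the criterion for FEC holds and $\varepsilon\ge 0$.
\end{itemize}

\section{Optimality of the criteria}
\label{sec:optimal}

In this section, we fix an orthonormal frame and regard each energy condition as a subset of the space of components $T_{(a)(b)}$.
Polynomials in these components are written as functions of $A$.

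\begin{dn}
A polynomial criterion for an energy condition is an equivalent statement built by ``and'', ``or'', and ``not'' from finitely many sign conditions on nonzero real polynomials.
A branch is a finite system of simultaneous polynomial inequalities, each of the form $f>0$ or $f\ge0$.
A criterion has $N$ branches if it states that at least one of $N$ given branches is satisfied.
\end{dn}
Every polynomial criterion can be rewritten with finitely many branches.
A matrix inequality $X\succeq0$ with polynomial entries is a single branch.

\subsection{Degree}

It is known that the boundary of a cone of non-negative polynomials lies on a discriminant hypersurface~\cite{Nie}.
Here the relevant polynomial is the discriminant of $\det(x-A)$, which has degree $n(n-1)$.
We give a direct proof that this degree cannot be avoided for any of the five conditions.

\begin{Prop}
\label{prop:degree}
For $n\ge3$, every polynomial criterion for NEC, WEC, SEC, FEC, or DEC contains a polynomial of degree at least $n(n-1)$.
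Hence the criteria of Sec.~\ref{sec:general} have the lowest possible degree.
\end{Prop}
{\it Proof}.
With $\ell_\pm:=E_{(0)}\pm E_{(1)}$, let $X(\nu,\nu')$ be the matrix of mixed components of
\begin{align}
\rho\left(E^\mu_{(0)}E^\nu_{(0)}-E^\mu_{(1)}E^\nu_{(1)}\right)+\sum_{i=2}^{n-1}p_iE^\mu_{(i)}E^\nu_{(i)}+\nu\,\ell_+^\mu\ell_+^\nu+\nu'\,\ell_-^\mu\ell_-^\nu.
\end{align}
Take $\nu>0$ and $\nu'=0$, with $p_i>\rho>0$ in the case of SEC and $|p_i|<\rho$ in the other cases.
On this open set of parameters $(\rho,p_i,\nu)$, the energy condition holds.
Subtracting $sE^\mu_{(0)}E^\nu_{(0)}$ with any small $s>0$ violates NEC along $\ell_+$.
It then violates the condition in question as well; for FEC we use Lemma~\ref{lm:flux}(ii) and $\rho+\nu-s>0$.
Thus $\Lambda X(\nu,0)\Lambda^{-1}$ is a boundary point for every proper orthochronous Lorentz matrix $\Lambda$.

At a boundary point, one of the polynomials in the criterion must vanish.
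Their product therefore vanishes for all these $\Lambda$ and on an open set of parameters.
By analyticity and connectedness, one of the factors, say $f$, satisfies
\begin{align}
f\bigl(\Lambda X(\nu,0)\Lambda^{-1}\bigr)=0
\label{vanish}
\end{align}
for all $\Lambda$ and all values of the parameters.
By analytic continuation, Eq.~(\ref{vanish}) holds for every complex $\Lambda$ of unit determinant that preserves the Minkowski metric, since these matrices form the connected complexification of the Lorentz group.
A rotation by $\pi$ in the $(1)(2)$-plane exchanges $\ell_+$ and $\ell_-$, so Eq.~(\ref{vanish}) also holds with $X(0,\nu')$ in place of $X(\nu,0)$.
Consequently, $f(\Lambda X(\nu,\nu')\Lambda^{-1})$ is divisible by $\nu\nu'$.

Now $X(\nu,\nu)=\diag(-\rho-2\nu,-\rho+2\nu,p_2,\cdots,p_{n-1})$ is a general diagonal matrix.
Hence the polynomial
\begin{align}
\varphi_\Lambda(x):=f\bigl(\Lambda\,\diag(x_0,\cdots,x_{n-1})\,\Lambda^{-1}\bigr)
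\end{align}
is divisible by $(x_0-x_1)^2$ for every complex $\Lambda$ as above.
Every permutation of the axes is realized by such a $\Lambda$, with nonzero entries $\pm1$ and $\pm{\rm i}$.
It follows that $\varphi_\Lambda$ is divisible by $\prod_{a<b}(x_a-x_b)^2$.
Finally, the tensors with $n$ distinct real eigenvalues are of type I and form a nonempty open set, so $\varphi_\Lambda$ is nonzero for some $\Lambda$.
Thus $\deg f\ge n(n-1)$.
\qed

\subsection{Number of branches}

Equations~(\ref{can-NEC})--(\ref{can-FEC}) are single systems of inequalities, but $\rho$ and $p_i$ are not polynomials in the components.
We now show that no single system exists in a general frame, however high its degree.
The idea of testing signs at widely separated scales comes from the theory of fans in real algebraic geometry~\cite{ABR}, although no result of that theory is needed.
A related negative result, that the cone of linear maps preserving the light cone is not a hyperbolicity cone, is due to Hildebrand~\cite{Hildebrand}.

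\begin{lm}
\label{lm:counting}
Let $\gamma_1,\cdots,\gamma_N$ be positive integers.
Suppose that, for each $a=1,\cdots,m$, a set with $2^{a-1}$ elements is the union of $N$ subsets, the $j$th of which is empty or has exactly $\gamma_j$ elements.
Then $N\ge m$.
\end{lm}
{\it Proof}.
Order the integers so that $\gamma_1\le\cdots\le\gamma_N$.
We show by induction on $a\le m$ that $N\ge a$ and $\gamma_a\le 2^{a-1}$.
If this holds for all smaller values of $a$, the first $a-1$ subsets cover at most $1+2+\cdots+2^{a-2}=2^{a-1}-1$ elements of the $a$th set.
(For $a=1$ they cover none.)
Hence a subset with index $j\ge a$ is nonempty, and $\gamma_a\le\gamma_j\le2^{a-1}$.
\qed

\begin{Prop}
\label{prop:branches}
For $n\ge3$, every criterion for NEC, FEC, or DEC has at least $n-1$ branches, and every criterion for WEC or SEC has at least $n$ branches.
\end{Prop}
{\it Proof}.
We first consider a criterion for WEC with $N$ branches.
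For a list of vectors $y=(y_0,\cdots,y_{n-1})$, define
\begin{align}
w_a:=y_a-\sum_{b<a}\frac{g(y_a,w_b)}{g(w_b,w_b)}\,w_b,\qquad
A(y,t)^\mu_{~\nu}:=\sum_{b=0}^{n-1}t_b\,\frac{w_b^\mu w_{b\nu}}{g(w_b,w_b)}.
\label{family}
\end{align}
This matrix is linear in $t=(t_0,\cdots,t_{n-1})$ and rational in $y$.
Let ${\cal U}_a$ be the open set of $y$ on which all $w_b$ are defined, $w_a$ is timelike, and the others are spacelike.
It is nonempty, since it contains a reordered orthonormal basis.
For $y\in{\cal U}_a$, the tensor~(\ref{family}) is of type I with $\rho=-t_a$, and its principal pressures are the other $t_b$.
The point of the construction is that one rational formula covers all $n$ positions of the timelike eigenvalue.

For each polynomial $f$ in the criterion, we expand
\begin{align}
f\bigl(A(y,t)\bigr)=\sum_\alpha c_{f,\alpha}(y)\,t^\alpha,
\end{align}
where $\alpha$ is a multi-index and $c_{f,\alpha}$ is a rational function that is regular on every ${\cal U}_a$.
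If the expansion vanishes identically, the corresponding inequality is always true or always false on this family.
We delete the inequality in the first case and its branch in the second.
Choose an integer $D\ge 2$ larger than all the exponents that occur, and set
\begin{align}
t_b=\sigma_b\,s^{D^{n-b}},\qquad \sigma=(\sigma_0,\cdots,\sigma_{n-1})\in\{\pm1\}^n,\qquad 0<s<1.
\label{scales}
\end{align}
Then $|t_0|<|t_1|<\cdots<|t_{n-1}|<1$, and distinct monomials $t^\alpha$ carry distinct powers of $s$.
Among the multi-indices with $c_{f,\alpha}\not\equiv0$, let $\alpha(f)$ be the one with the lowest power.
For each $a$, we choose a point $y^{[a]}\in{\cal U}_a$ at which none of the finitely many functions $c_{f,\alpha(f)}$ vanishes.
We then fix $s$ so small that
\begin{align}
\sgn f\bigl(A(y^{[a]},t)\bigr)=\sigma^{\alpha(f)}\,\sgn c_{f,\alpha(f)}\bigl(y^{[a]}\bigr)
\label{character}
\end{align}
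for all $f$, $a$, and $\sigma$.

For the $j$th branch, let $\Gamma_j$ be the subgroup of $\{\pm1\}^n$ on which $\sigma^{\alpha(f)}=1$ for all $f$ in that branch.
It does not depend on $a$.
By Eq.~(\ref{character}), the set of $\sigma$ for which $A(y^{[a]},t)$ satisfies the $j$th branch is either empty or a coset of $\Gamma_j$.
On the other hand, by Eq.~(\ref{can-WEC}), WEC holds exactly when $t_a\le0$ and $t_b\ge t_a$ for all $b$.
In view of Eq.~(\ref{scales}), this means
\begin{align}
\sigma_a=-1,\qquad \sigma_b=+1\quad\mbox{for all }b>a.
\label{pattern}
\end{align}
There are $2^a$ such $\sigma$, for $a=0,\cdots,n-1$.
Lemma~\ref{lm:counting} with $\gamma_j=|\Gamma_j|$ gives $N\ge n$.
The same bound holds for SEC, because $T_{\mu\nu}\mapsto{\tilde T}_{\mu\nu}$ is an invertible linear map.

For NEC, we repeat the argument with $t_0=0$, $\sigma=(\sigma_1,\cdots,\sigma_{n-1})$, and $a=1,\cdots,n-1$.
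NEC means $t_b\ge t_a$ for all $b$, including $b=0$, which is again Eq.~(\ref{pattern}).
There are now $2^{a-1}$ solutions, so $N\ge n-1$.

For FEC and DEC, we use the family $A(y,t)-1$ with $t_0=0$.
It has $\rho=1-t_a>0$ and principal pressures $t_b-1<0$.
By Eqs.~(\ref{can-DEC}) and (\ref{can-FEC}), both conditions reduce to $t_b\ge t_a$ for all $b$.
The argument for NEC therefore applies unchanged.
\qed

\medskip

Proposition~\ref{prop:three} has two branches for NEC and three for WEC, and Proposition~\ref{prop:four} has three for NEC.
Passing to ${\tilde T}_{\mu\nu}$, or to $U_{\mu\nu}$ as in Lemma~\ref{lm:flux}, does not increase these numbers.
The minimal number of branches is thus as shown in the following table.
\begin{center}
\begin{tabular}{|c||c|c|}
\hline\hline
 & NEC, FEC, DEC & WEC, SEC \\ \hline
$n=3$ & exactly $2$ & exactly $3$ \\ \hline
$n=4$ & exactly $3$ & between $4$ and $12$ \\ \hline
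$n\ge5$ & at least $n-1$ & at least $n$ \\
\hline\hline
\end{tabular}
\end{center}

\subsection{Rational multipliers}

Proposition~\ref{prop:three} eliminates the multiplier of Lemma~\ref{lm:multiplier} by listing two candidates.
One might hope to do the same in the four-dimensional matrix inequality of Ref.~\cite{Le}.
The next proposition shows that this is impossible, which is why we introduced $\Phi$.

\begin{Prop}
\label{prop:rational}
For $n\ge4$, there is no finite list of rational functions of the components such that, for every tensor satisfying NEC, one of them is defined and is an admissible multiplier.
\end{Prop}
{\it Proof}.
Take the four-dimensional Maxwell tensor with ${\bf E}=(1,0,0)$ and ${\bf B}=(s,1,0)$ for $s>0$, and extend it by zero if $n>4$.
Its components are polynomials in $s$.
It is of type I with $\rho=-p_1=p_2=p_3$, where
\begin{align}
\rho=\tfrac12\bigl|({\bf E}+{\rm i}{\bf B})^2\bigr|=\tfrac12s\sqrt{s^2+4}.
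\end{align}
Hence NEC holds, and $-\rho$ is the only admissible multiplier by Lemma~\ref{lm:multiplier}.
Some member of a finite list would have to equal $-\rho$ for infinitely many $s$.
It would define a rational function of $s$ whose square is identically $s^2(s^2+4)/4$, and no such function exists.
\qed

\section{Energy conditions for an imperfect fluid}
\label{sec:fluid}

A four-dimensional imperfect fluid with unit velocity $u^\mu$ is described by
\begin{align}
T_{\mu\nu}=(\varepsilon+p)u_\mu u_\nu+p\,g_{\mu\nu}+u_\mu q_\nu+q_\mu u_\nu+\pi_{\mu\nu}.
\label{fluid}
\end{align}
The heat flux $q_\mu$ and the trace-free stress $\pi_{\mu\nu}$ are orthogonal to $u^\mu$, and $p$ includes the bulk viscous pressure.
Energy conditions for this tensor have been studied through its quartic eigenvalue equation~\cite{KST}, and the formulae of Ref.~\cite{MH} apply when $q$ is an eigenvector of $\pi$.
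We make no assumption on the direction of $q$.

In the comoving frame, the fluid variables are exactly those of Eq.~(\ref{split}).
We put $h:=\varepsilon+p$ and
\begin{align}
{\cal D}:=\frac{h^3}{8}-\frac{h}{4}\left(\tr\pi^2+2|q|^2\right)-\frac13\tr\pi^3+q^{\rm T}\pi q.
\end{align}

\begin{Prop}
\label{prop:fluid}
If ${\cal D}\ge0$, NEC for the fluid~(\ref{fluid}) is equivalent to
\begin{align}
h\ge 0\qquad\mbox{and}\qquad 3h^2\ge 2\,\tr\pi^2+4|q|^2.
\label{fluid-NEC}
\end{align}
If ${\cal D}<0$, it is equivalent to $h\ge0$, $\kappa\ge0$, and $K\Phi-\kappa\Phi\succeq0$, where $\kappa=\kappa_1(K)$ for $I_3(K)\le0$ and $\kappa=\kappa_2(K)$ for $I_3(K)>0$.
\end{Prop}
{\it Proof}.
With $R:=h/2-\pi$, Eq.~(\ref{Phi}) gives $\tr\Phi=3h/2$ and
\begin{align}
e_2(\Phi)=e_2(R)-|q|^2=\frac34h^2-\frac12\tr\pi^2-|q|^2,\qquad
\det\Phi=\det R-q^{\rm T}Rq={\cal D}.
\end{align}
A Hermitian $3\times3$ matrix is positive semidefinite exactly when these three quantities are non-negative.
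The claim now follows from Proposition~\ref{prop:four}.
\qed

\medskip

The other four conditions follow from the list at the end of Sec.~\ref{sec:four}.

As an example in which $q$ is not an eigenvector of $\pi$, take $h=4$, $q=(1,0,0)$, and $\pi_{12}=\pi_{21}=2$, with the other $\pi_{ij}$ zero.
Then
\begin{align}
\Phi=\begin{pmatrix}2&-2&0\\-2&2&-{\rm i}\\0&{\rm i}&2\end{pmatrix},\qquad
K=\begin{pmatrix}8&-8&-2{\rm i}\\-8&7&0\\-2{\rm i}&0&3\end{pmatrix}.
\end{align}
We find ${\cal D}=-2$, $\kappa_1(K)=6$, $I_2(K)=134$, and $I_3(K)=570$.
Hence $\kappa=\kappa_2(K)=117/67$, and
\begin{align}
67\,(K\Phi-\kappa\Phi)=\begin{pmatrix}1910&-1776&268{\rm i}\\-1776&1776&-352{\rm i}\\-268{\rm i}&352{\rm i}&168\end{pmatrix}.
\end{align}
The leading principal minors are $1910$, $237984$, and $10846720$, so NEC holds.
Conditions (a) and (b) of Proposition~\ref{prop:four} both fail here, the latter because the last diagonal entry of $K\Phi-6\Phi$ is $-6$.

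\section{Summary}
\label{sec:summary}

We have expressed the five standard energy conditions in $n(\ge3)$ dimensions as explicit sign conditions on polynomials in the components of $T_{\mu\nu}$.
The criteria require neither the canonical frame of Ref.~\cite{MM}, nor the block structure of Ref.~\cite{MH}, nor the search for a multiplier as in Ref.~\cite{Le}.
They cover degenerate eigenvalues and all four Hawking-Ellis types without separate treatment, and their degree $n(n-1)$ is the lowest possible.

We have also shown that case distinctions are unavoidable in a general frame.
At least $n-1$ branches are needed for NEC, FEC, and DEC, and at least $n$ for WEC and SEC.
In particular, none of these conditions is equivalent to a single matrix inequality with polynomial entries and no auxiliary variable.
Our short criteria attain these bounds for all five conditions in three dimensions, and for NEC, FEC, and DEC in four dimensions.
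The four-dimensional criterion is written directly in terms of the energy density, pressure, heat flux, and anisotropic stress measured by any one observer.
Through the correspondence in Refs.~\cite{Ivanov,MMNN}, the criterion for WEC also decides non-negativity of the quartic part of the general two-Higgs-doublet potential.

The two notions of optimality are distinct: we do not claim that the general criteria have the fewest branches, or that the short criteria have the lowest degree.
The exact minimal number of branches remains open for WEC and SEC in four dimensions and for all five conditions in $n\ge5$ dimensions.

\end{document}
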